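\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[Kunz's conjecture in arbitrary exponent]{Kunz's conjecture and purely inseparable towers in arbitrary exponent}
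\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimura and Niitsuma proved Kunz's conjecture that a finite extension of regular local rings $B\subset C$ with $C^p\subset B$ has a $p$-basis. We extend their theorem to arbitrary exponent. If $C^{p^e}\subset B$ and the degree is $p^r$, then the reduced monomials in $r$ suitable elements form a basis of $C$ over $B$, and the geometric closed fibre is defined by a triangular system of equations. In particular, the differential of a purely inseparable morphism of degree $p^r$ between smooth varieties has corank at most $r$ at every point. The main tool is a version of Harper's theorem for a pair of flat subalgebras.

The same tool extends Andr\'e's theorem on Galois extensions of exponent one. It follows that a flat subextension of a purely inseparable ring extension, or a composition of two purely inseparable ring extensions, is purely inseparable exactly when it is flat over its Frobenius images. This solves the problem of purely inseparable towers raised by del Buey de Andr\'es and Sulca, and yields a Galois correspondence for these towers in every exponent.
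\end{abstract}

\maketitle

\section{Introduction}

\noindent We fix a prime $p$. Apart from rings of endomorphisms, every ring below is commutative, unital and of characteristic $p$.

\medskip

A ring extension $B\subset C$ has \textit{finite exponent} if $C^{p^e}\subset B$ for some $e$, and \textit{exponent one} if $C^p\subset B$. In the second case, $y_1,\dots,y_r\in C$ form a \textit{$p$-basis} if the \textit{reduced monomials}
$$y_1^{\alpha_1}\cdots y_r^{\alpha_r},\qquad 0\leq \alpha_i<p,$$
are a basis of the $B$-module $C$. Kunz conjectured that every finite extension of regular local rings of exponent one has a $p$-basis, and this was proved by Kimura and Niitsuma (\cite{KN82}). Their theorem determines the local structure of the purely inseparable morphisms of exponent one between smooth varieties.

In higher exponent, a finite field extension need not be a tensor product of simple ones (\cite{Sweedler68}), but its geometric fibre is still a truncated polynomial algebra $k[X_1,\ldots,X_n]/\langle X_1^{p^{e_1}},\ldots,X_n^{p^{e_n}}\rangle$ (\cite{Ras71}). For morphisms of varieties, Grabowski describes the formal structure under a regularity assumption on the associated tower of exponent one morphisms, and shows that it can vary from point to point (\cite{Gra25}). An arbitrary extension of regular local rings of finite exponent is less well behaved. Its fibre need not be a truncated polynomial algebra (Example \ref{ex: not truncated}). It may even happen that neither the extension nor its fibre can be divided into flat steps of exponent one (Example \ref{ex: Nagata}), so the theorem of Kimura and Niitsuma cannot be applied inductively. We shall see that a structure theorem holds nevertheless.

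\begin{definition}\label{def: weak p-basis}
Let $B\subset C$ be a ring extension. We say that $y_1,\ldots,y_r\in C$ form a \textit{weak $p$-basis} if their reduced monomials are a basis of the $B$-module $C$. An algebra of dimension $p^r$ over a field $k$ is called \textit{triangular} if it is isomorphic to
$$k[Y_1,\ldots,Y_r]/\langle Y_1^p,\ Y_2^p-P_2,\ \ldots,\ Y_r^p-P_r\rangle,$$
where each $P_i$ belongs to the ideal $\langle Y_1,\ldots,Y_{i-1}\rangle$ of $k[Y_1,\ldots,Y_r]$.
\end{definition}

In exponent one, a weak $p$-basis is just a $p$-basis. Thus our first result removes the restriction on the exponent from Kunz's conjecture.

\begin{thmx}\label{thmA}
Let $B\subset C$ be a finite extension of regular local rings of finite exponent, and let $p^r$ be its degree. Then
\begin{enumerate}
\item $C$ has a weak $p$-basis over $B$. In particular, the $B$-algebra $C$ is generated by $r$ elements.
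\item If $k$ is the perfect closure of the residue field of $B$, the $k$-algebra $C\otimes_Bk$ is triangular.
\end{enumerate}
\end{thmx}

No excellence hypothesis and no condition on the residue fields is needed. The form of the equations in (2) is sharp, in the sense that one cannot require $P_i\in k[Y_1,\ldots,Y_{i-1}]$; see Example \ref{ex: Nagata}.

\begin{corx}\label{corB}
Let $f\colon X\to Y$ be a finite purely inseparable morphism of degree $p^r$ between smooth varieties of dimension $n$. Then $df$ has rank at least $n-r$ at every point of $X$. In particular, if $df$ vanishes at some point, then $\deg f\geq p^n$.
\end{corx}

At the generic point this is elementary field theory. The rank may drop at special points, and there the classical estimate for the corank $c$, valid for all finite morphisms of smooth varieties, gives only $2^c\leq p^r$.

\medskip

We deduce Theorem \ref{thmA} from a statement over an arbitrary base ring. Following Yuan (\cite{Yuan70}), an extension of exponent one is called \textit{Galois} if it is finite projective and has a $p$-basis locally on the base. More generally, a finite projective extension $A\subset C$ of finite exponent is \textit{purely inseparable} if each localization $A_\p\subset C_\p$ becomes a truncated polynomial algebra after a faithfully flat base change. These are the special algebras of Pauer (\cite{Pauer78}); they are studied further in \cite{PSan99} and \cite{dBS}. They belong to the following class, which has the advantage of being closed under composition.

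\begin{definition}
An extension $A\subset C$ is \textit{iterated Galois} if there is a chain of subrings $C=C_0\supset C_1\supset\cdots\supset C_e=A$ in which each $C_{j+1}\subset C_j$ is Galois of exponent one. An intermediate ring $B$ of a finite projective extension $A\subset C$ is called \textit{flat} if $C$ is a projective $B$-module.
\end{definition}

Andr\'e proved that if $A\subset C$ is Galois and $B$ is a flat intermediate ring, then $A\subset B$ and $B\subset C$ are Galois (\cite[Th\'eor\`eme 71]{Andre91}; another proof is given in \cite{dBSV}). The next theorem extends both conclusions.

\begin{thmx}\label{thmC}
Let $A\subset C$ be an iterated Galois extension and let $B$ be a flat intermediate ring.
\begin{enumerate}
\item For every prime $\p\subset A$, the extension $A_\p\subset B_\p$ has a weak $p$-basis, and its fibre over the perfect closure of the residue field of $\p$ is triangular.
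\item If $E\supset B$ is a second flat intermediate ring and $E^p\subset B$, then $B\subset E$ is Galois.
\end{enumerate}
\end{thmx}

\medskip

A tower $A\subset B\subset C$ is said to be \textit{purely inseparable} when its three extensions are so. The problem of recognizing these towers was raised by del Buey de Andr\'es and Sulca in \cite[\S 6]{dBS}, which is the starting point of this work. They call a finite extension $A\subset C$ of finite exponent an \textit{$\mc F$-extension} if $C$ is projective over $A[C^{p^e}]$ for all $e\geq 0$. They show by examples that neither flat subextensions nor compositions of purely inseparable extensions need be purely inseparable. They solve the problem when $A\subset C$ has exponent two, and in general they give sufficient conditions, in which all the extensions $A\subset B[C^{p^e}]$ are assumed to be $\mc F$-extensions (\cite[Theorems 3 and 5, Corollary 4]{dBS}). Theorem \ref{thmC} gives necessary and sufficient conditions in every exponent.

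\begin{thmx}\label{thmD}
Let $A\subset B\subset C$ be a tower of rings.
\begin{enumerate}
\item Suppose that $A\subset C$ is purely inseparable and $C$ is projective over $B$. Then each of the extensions $A\subset B$ and $B\subset C$ is purely inseparable if and only if it is an $\mc F$-extension.
\item Suppose that $A\subset B$ and $B\subset C$ are purely inseparable. Then $A\subset C$ is purely inseparable if and only if it is an $\mc F$-extension.
\end{enumerate}
\end{thmx}

It is asked in \cite{dBS} whether the hypothesis on the rings $B[C^{p^e}]$ holds automatically. Example \ref{ex: tower} shows that it does not, so Theorem \ref{thmD} covers towers to which the earlier criteria do not apply.

\medskip

Galois theories for purely inseparable extensions of any exponent are available for fields and for normal varieties (\cite{BW}, \cite{Gra25}). For rings, the Jacobson--Bourbaki theorem of \cite[Theorem 2]{dBS} describes the flat intermediate rings, and a correspondence for purely inseparable towers is asked for in \cite[\S 5]{dBS}. We obtain one from Theorem \ref{thmD}. Below, $Z(H)$ is the centre of $H$, and $[S,T]$ is the additive group generated by the commutators of elements of $S$ with elements of $T$.

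\begin{thmx}\label{thmE}
Let $A\subset C$ be purely inseparable and put $\mc D_e:=\End_{A[C^{p^e}]}(C)$. Then $B\mapsto \End_B(C)$ and $H\mapsto Z(H)$ are inverse bijections
$$\left\{\begin{array}{c}\text{rings } A\subset B\subset C \text{ such that}\\ B\subset C\text{ is purely inseparable}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{rings } C\subset H\subset \End_A(C)\text{ such that } H+\mc D_e\\ \text{is a left $C$-direct summand for all } e\geq 0\end{array}\right\}.$$
The purely inseparable towers correspond to those $H$ for which $[Z(H)^{p^e},\End_A(C)]$ is also a left $C$-direct summand of $\End_A(C)$ for all $e\geq 0$.
\end{thmx}

\medskip

Let us describe the method. In exponent one, the coordinates of a derivation of $C$ in a basis over a flat subalgebra $B$ are derivations of $B$. Hence $B$ is differentiably simple if $C$ is, and Harper's theorem (\cite{Harper61}) gives its structure. This argument goes back to Yuan; see \cite[\S 2]{dBSV}. Yuan also treated algebras that are simple under higher derivations (\cite{Yuan70b}), but the coordinates of a higher derivation do not in general form a higher derivation.

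For this reason we do not transfer operators from $C$ to $B$. We compare $B$ with a second flat subalgebra $D$, through the ideals of $C$ that are extended from both. These ideals define filtrations of $B$ and $D$ whose graded rings become isomorphic after flat base change. Derivations of $D$ then give rise to derivations of the graded ring of $B$, to which Harper's theorem can be applied. The filtration is analogous to the one used by Weisfeiler for Lie algebras (\cite{Wei68}), and the use of Fitting ideals to obtain freeness is familiar from the theory of Hopf modules (\cite{Skr07}). As in Andr\'e's proof, a theorem of Avramov on flat extensions enters in Theorem \ref{thmC}(2). We do not use the theorems of Kimura--Niitsuma and Andr\'e, which are recovered as special cases.

\subsection{Organization}
Section \ref{sec: preliminaries} lists the known results that we need. Section \ref{sec: Harper} contains the relative version of Harper's theorem. In Section \ref{sec: structure} we prove Theorem \ref{thmC}(1) (see Theorem \ref{thm: structure}), Theorem \ref{thmA} and Corollary \ref{corB}. In Section \ref{sec: exponent one} we prove Theorem \ref{thmC}(2) (see Theorem \ref{thm: exponent one}). Theorems \ref{thmD} and \ref{thmE} are deduced in Section \ref{sec: towers}.

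\section{Preliminaries}\label{sec: preliminaries}

In \S\ref{subsec: projective} we record some facts on projective modules, and in \S\ref{subsec: Galois} some facts on Galois and purely inseparable extensions. The theorems of Harper and Avramov are stated in \S\ref{subsec: Harper Avramov}.

We write $\m_R$ for the maximal ideal of a local ring $R$, and $\mu(M)$ for the minimal number of generators of a finite $R$-module $M$. If $q$ is a power of $p$, then $\mf a^{[q]}$ is the ideal generated by the $q$-th powers of the elements of an ideal $\mf a$.

\subsection{Projective modules and weak $p$-bases}\label{subsec: projective}

\begin{lemma}[{\cite[Propositions 2.4 and 2.6]{dBS}}]\label{lem: projective}
Let $A\subset B\subset C$ be rings, with $C$ finite and projective over $A$.
\begin{enumerate}
\item $A$ is a direct summand of the $A$-module $C$.
\item If $C$ is projective over $B$, then $B$ is finite and projective over $A$.
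\item If $C$ is flat over $B$ and $B$ is finite over $A$, then $C$ is projective over $B$.
\end{enumerate}
\end{lemma}

By (1), a flat intermediate ring of $A\subset C$ remains a flat intermediate ring after any base change $A\to A'$. By (2), if $B\subset E$ are two flat intermediate rings, then $E$ is finite and projective over $B$.

\begin{lemma}\label{lem: local}
Let $R$ be a local ring and $M$ a finite $R$-module.
\begin{enumerate}
\item $M$ is free if and only if each of its Fitting ideals is $0$ or $R$.
\item If $R$ is Artinian, then $\operatorname{length}M\leq \mu(M)\cdot \operatorname{length}R$, with equality if and only if $M$ is free.
\item If $R$ is Artinian, an injective map of finite free $R$-modules remains injective modulo $\m_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The condition is clearly necessary. Conversely, if $M\neq 0$, the Fitting ideal of index $\mu(M)-1$ is generated by the coefficients of the relations among a minimal set of generators. It lies in $\m_R$, so it is zero and there are no relations.

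(2): Compare lengths in a surjection $R^{\mu(M)}\to M$.

(3): Let $\sigma\neq 0$ be an element with $\sigma\m_R=0$. If $x$ is non-zero modulo $\m_R$ and its image is zero modulo $\m_R$, then $\sigma x$ is a non-zero element of the kernel.
\end{proof}

We also recall that Fitting ideals commute with base change.

\begin{lemma}\label{lem: descent}
Let $A$ be a local ring, $k$ the perfect closure of its residue field $\kappa$, and $C$ a finite free $A$-algebra. If $C\otimes_Ak$ has a weak $p$-basis over $k$, then $C$ has a weak $p$-basis over $A$.
\end{lemma}
\begin{proof}
By Nakayama's lemma we may assume $A=\kappa$. If $\kappa$ is finite, then $k=\kappa$ and we are done. Suppose that $\kappa$ is infinite and let $\dim_\kappa C=p^r$. The determinant of the reduced monomials in $y_1,\ldots,y_r$, computed in a fixed basis of $C$, is a polynomial over $\kappa$ in the coordinates of the $y_i$. It is non-zero at some $k$-point, and therefore at some $\kappa$-point.
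\end{proof}

\subsection{Galois and purely inseparable extensions}\label{subsec: Galois}

We regard $A\subset A$ as a Galois extension, with empty $p$-basis. Galois extensions are stable under base change, and hence so are iterated Galois extensions.

\begin{theorem}[{\cite[Satz 2.2.5]{Pauer78}; see also \cite[\S 4.1]{dBS}}]\label{thm: Pauer}
A finite extension $A\subset C$ of finite exponent is purely inseparable if and only if $A[C^{p^{e+1}}]\subset A[C^{p^e}]$ is Galois for every $e\geq 0$.
\end{theorem}

In particular, a purely inseparable extension is both iterated Galois and an $\mc F$-extension.

\begin{lemma}\label{lem: stable ideals}
Let $D'\subset D$ be an extension of exponent one with a finite $p$-basis. An ideal $\mf a\subset D$ is stable under $\Der_{D'}(D)$ if and only if it is generated by elements of $D'$.
\end{lemma}
\begin{proof}
An ideal generated by elements of $D'$ is stable by the Leibniz rule. Conversely, the ring $\End_{D'}(D)$ is generated by $D$ and $\Der_{D'}(D)$ (\cite[Theorem 9]{Yuan70}). So a stable ideal is stable under $\End_{D'}(D)$, and it contains the coordinates of its elements in any basis of $D$ over $D'$.
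\end{proof}

\subsection{Differentiably simple rings and complete intersections}\label{subsec: Harper Avramov}

Let $k$ be a perfect field. By an \textit{Artin $k$-algebra} we mean a finite-dimensional local $k$-algebra with residue field $k$. Any subalgebra $B$ of an Artin $k$-algebra $C$ is again one, and $B$ is flat in our sense if and only if $C$ is a free $B$-module. Note that if $A\subset C$ is finite of finite exponent and $A\to k$ is a homomorphism, then $C\otimes_Ak$ is an Artin $k$-algebra.

\begin{theorem}[{Harper--Yuan, \cite{Harper61}, \cite{Yuan64}; see \cite[Theorem 2.4]{dBSV}}]\label{thm: Harper}
Let $R$ be an Artin $k$-algebra in which $0$ and $R$ are the only ideals stable under all derivations. Then $R\cong k[X_1,\ldots,X_n]/\langle X_1^p,\ldots,X_n^p\rangle$, where $n=\mu(\m_R)$.
\end{theorem}

If $R=k[[X_1,\ldots,X_N]]/J$ is any presentation of an Artin $k$-algebra, then $\mu(J)\geq N$, with equality if and only if $R$ is a complete intersection (\cite[\S 21]{Mat}).

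\begin{theorem}[Avramov, \cite{Avr75}]\label{thm: Avramov}
Let $B\to E$ be a flat local homomorphism of Noetherian local rings. Then $E$ is a complete intersection if and only if $B$ and $E/\m_BE$ are complete intersections.
\end{theorem}

\section{A relative version of Harper's theorem}\label{sec: Harper}

Throughout this section $k$ is a perfect field, $C$ is an Artin $k$-algebra, $B$ and $D$ are flat subalgebras of $C$, and $\mc L$ is a set of $k$-derivations of $D$. We assume no inclusion between $B$ and $D$, and the elements of $\mc L$ need not extend to $C$. In \S\ref{subsec: common} we use $\mc L$ to construct a filtration of $B$. Its graded ring is studied in \S\ref{subsec: graded}, and the conclusion is drawn in \S\ref{subsec: relative Harper}.

\subsection{Common ideals}\label{subsec: common}

\begin{definition}
An ideal $\mf b\subset B$ is \textit{common} if $\mf bC=\mf b'C$ for some ideal $\mf b'\subset D$. It is \textit{stable} if, moreover, $\mc L(\mf b')\subset \mf b'$.
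\end{definition}

By faithful flatness $\mf b'=\mf bC\cap D$, so $\mf b'$ is determined by $\mf b$. Sums, products and Frobenius powers of common ideals are common. The map $\mf b\mapsto\mf b'$ commutes with these operations and preserves inclusions. Sums of stable ideals are stable. As $B$ is local, we may therefore define
$$\mf d:=\text{the largest proper common ideal},\qquad \mf e:=\text{the largest proper stable ideal}.$$
Derivations vanish on $p$-th powers, so $\mf d^{[p]}$ is stable. Thus
\begin{equation}\label{eq: d e}
\mf d^{[p]}\subset \mf e\subset\mf d.
\end{equation}

We now interpolate between $\mf d$ and $\mf e$. Put $\mf f_0:=B$ and $\mf f_1:=\mf d$. For $i\geq 1$, let $\mf f_{i+1}$ be the sum of all the common ideals $\mf b$ such that
$$\mf b\subset \mf f_i\quad\text{and}\quad \mc L(\mf b')\subset \mf f_i'.$$

\begin{lemma}\label{lem: filtration}
The $\mf f_i$ form a decreasing chain of common ideals, and
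\begin{enumerate}
\item $\mc L(\mf f'_{i+1})\subset \mf f'_i$ for all $i\geq 0$;
\item $\mf f_i\,\mf f_l\subset \mf f_{i+l}$ for all $i,l\geq 0$;
\item $\mf f_i=\mf e$ for all large $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion and (1) hold by construction.

(2): We use induction on $i+l$. We may assume $i,l\geq 1$. The common ideal $\mf f_i\mf f_l$ is contained in $\mf f_{i-1}\mf f_l\subset \mf f_{i+l-1}$. By the Leibniz rule and the inductive hypothesis,
$$\mc L(\mf f_i'\mf f_l')\subset \mf f'_{i-1}\mf f'_l+\mf f'_i\mf f'_{l-1}\subset \mf f'_{i+l-1}.$$
Hence $\mf f_i\mf f_l$ is one of the ideals whose sum is $\mf f_{i+l}$.

(3): If $i\geq 1$ and $\mf e\subset \mf f_i$, then $\mc L(\mf e')\subset \mf e'\subset \mf f_i'$, and so $\mf e\subset \mf f_{i+1}$. Thus every $\mf f_i$ contains $\mf e$. The chain is eventually constant because $B$ is Artinian. Its last value is proper, and it is stable by (1), so it is contained in $\mf e$.
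\end{proof}

\subsection{The associated graded ring}\label{subsec: graded}

By Lemma \ref{lem: filtration} we have finite-dimensional graded algebras
$$G:=\bigoplus_{i\geq 0}\mf f_i/\mf f_{i+1},\qquad G':=\bigoplus_{i\geq 0}\mf f'_i/\mf f'_{i+1},\qquad \widetilde G:=\bigoplus_{i\geq 0}\mf f_iC/\mf f_{i+1}C.$$
The ring $\widetilde G_0=C/\mf dC$ is free over $G_0=B/\mf d$ and over $G_0'=D/\mf d'$. Since $C$ is flat over $B$ and over $D$, the natural maps are isomorphisms of graded $\widetilde G_0$-algebras
\begin{equation}\label{eq: two descents}
\widetilde G_0\otimes_{G_0}G\ \cong\ \widetilde G\ \cong\ \widetilde G_0\otimes_{G'_0}G'.
\end{equation}
The next two lemmas rest on the same observation: by (\ref{eq: two descents}), a construction that commutes with flat base change produces common ideals.

\begin{lemma}\label{lem: free}
Each $G_i$ is a free $G_0$-module.
\end{lemma}
\begin{proof}
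By (\ref{eq: two descents}), a Fitting ideal of $G_i$ and the Fitting ideal of $G_i'$ of the same index generate the same ideal of $\widetilde G_0$. Hence the preimage in $B$ of a Fitting ideal of $G_i$ is a common ideal containing $\mf d$. It is therefore $\mf d$ or $B$, and Lemma \ref{lem: local}(1) applies.
\end{proof}

For a finite-dimensional graded algebra $S=\bigoplus_{i\geq 0}S_i$, let $\Theta(S)$ be the $S_0$-module of $S_0$-linear derivations of $S$ that are homogeneous of degree $-1$. We put
$$N_i(S):=\{s\in S_i:\ \theta(s)=0\ \text{ for all }\theta\in\Theta(S)\}.$$

\begin{lemma}\label{lem: enough derivations}
$N_i(G)=0$ for all $i\geq 1$.
\end{lemma}
\begin{proof}
The module $\Theta(S)$ is the kernel of the $S_0$-linear map
$$\prod_a\Hom_{S_0}(S_a,S_{a-1})\longrightarrow \prod_{a,b}\Hom_{S_0}(S_a\otimes_{S_0}S_b,S_{a+b-1})$$
that sends $\theta$ to $s\otimes t\mapsto \theta(st)-s\theta(t)-t\theta(s)$. So its formation commutes with flat base change in $S_0$. If $\theta_1,\ldots,\theta_h$ generate $\Theta(S)$, then $N_i(S)$ is the kernel of $(\theta_1,\ldots,\theta_h)\colon S_i\to S_{i-1}^h$. So $N_i$ also commutes with flat base change. By (\ref{eq: two descents}), both $N_i(G)$ and $N_i(G')$ generate the $\widetilde G_0$-module $N_i(\widetilde G)$.

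Let $\mf b\subset \mf f_i$ be the preimage of $N_i(G)$. We have just shown that $\mf b$ is a common ideal and that $\mf b'\subset \mf f_i'$ is the preimage of $N_i(G')$.

By Lemma \ref{lem: filtration}(1), each $\partial\in\mc L$ induces a derivation of $G'$ of degree $-1$. This derivation is $G_0'$-linear, because $\partial(ax)-a\partial(x)=x\partial(a)\in \mf f'_l$ for $a\in D$ and $x\in\mf f'_l$. Hence it vanishes on $N_i(G')$, which means that $\partial(\mf b')\subset \mf f_i'$. The definition of $\mf f_{i+1}$ now gives $\mf b\subset \mf f_{i+1}$, that is, $N_i(G)=0$.
\end{proof}

\begin{proposition}\label{prop: graded fibre}
The algebra $\overline G:=G\otimes_{G_0}k$ is isomorphic to $k[X_1,\ldots,X_n]/\langle X_1^p,\ldots,X_n^p\rangle$ for some $n\geq 0$.
\end{proposition}
\begin{proof}
Let $\theta_1,\ldots,\theta_h$ generate $\Theta(G)$. They induce derivations of $\overline G$ of degree $-1$. For $i\geq 1$, the map $(\theta_1,\ldots,\theta_h)\colon G_i\to G_{i-1}^h$ is an injective map of free $G_0$-modules, by Lemmas \ref{lem: free} and \ref{lem: enough derivations}. By Lemma \ref{lem: local}(3), the induced map $\overline G_i\to \overline G_{i-1}^{\,h}$ is injective as well.

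Let $g\in\overline G$ be non-zero, and let $d$ be the degree of its highest non-zero component. By this injectivity, some composition of $d$ of the $\theta_\nu$ takes that component to a non-zero element of $\overline G_0=k$. The same composition kills the components of lower degree. So a non-zero ideal stable under all derivations contains a unit, and we conclude by Theorem \ref{thm: Harper}.
\end{proof}

\subsection{The theorem}\label{subsec: relative Harper}

\begin{definition}
Elements $y_1,\ldots,y_m$ of an Artin $k$-algebra $R$ form a \textit{free sequence} if $y_i^p=0$ for all $i$, and $R$ is a free module over $k[Y_1,\ldots,Y_m]/\langle Y_1^p,\ldots,Y_m^p\rangle$ via $Y_i\mapsto y_i$.
\end{definition}

If $y_i^p=0$ for all $i$, then Lemma \ref{lem: local}(2) gives
\begin{equation}\label{eq: length}
\dim_kR\leq p^m\dim_kR/\langle y_1,\ldots,y_m\rangle,
\end{equation}
with equality if and only if the sequence is free.

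\begin{theorem}\label{thm: relative Harper}
Every minimal set of generators of the ideal $\mf d/\mf e$ is a free sequence in $B/\mf e$.
\end{theorem}
\begin{proof}
Let $y_1,\ldots,y_m$ be such a set. Then $y_i^p=0$ by (\ref{eq: d e}). Let $n$ be as in Proposition \ref{prop: graded fibre}. By Lemmas \ref{lem: filtration}(3) and \ref{lem: free},
$$\dim_kB/\mf e=\dim_kG=\dim_k\overline G\cdot\dim_kG_0=p^n\dim_kB/\mf d.$$
The maximal ideal of $\overline G$ is generated by $n$ homogeneous elements. By Nakayama's lemma, homogeneous lifts of them generate the ideal $\bigoplus_{i\geq 1}G_i$ of $G$. If $b_1,\ldots,b_n\in\mf d$ represent these lifts, then $\mf f_i\subset \langle b_1,\ldots,b_n\rangle+\mf f_{i+1}$ for all $i\geq 1$. Hence $\mf d=\langle b_1,\ldots,b_n\rangle+\mf e$, and $m\leq n$. It follows that $\dim_kB/\mf e\geq p^m\dim_kB/\mf d$, so equality holds in (\ref{eq: length}).
\end{proof}

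When $B=D=C$ and $\mf e=0$, this is Harper's theorem.

\section{Flat subextensions and regular local rings}\label{sec: structure}

In \S\ref{subsec: chain} we apply Theorem \ref{thm: relative Harper} to each step of an iterated Galois extension, which gives the structure of its flat subextensions. In \S\ref{subsec: regular} we show that the closed fibre of an extension of regular local rings is such a subextension. Some examples follow in \S\ref{subsec: examples}.

\subsection{The chain of ideals of a flat subalgebra}\label{subsec: chain}

Let $k$ be a perfect field and let $k\subset C$ be an iterated Galois extension. We fix a chain
$$C=C_0\supset C_1\supset\cdots\supset C_e=k$$
of Galois extensions. These rings are Artin $k$-algebras, so $C_j$ has a $p$-basis over $C_{j+1}$, and $C$ is free over every $C_j$.

\begin{definition}
Let $B$ be a flat subalgebra of $C$ and let $0\leq j\leq e$. We denote by $\mf d_j(B)$ the largest proper ideal $\mf b\subset B$ such that $\mf bC$ is generated by elements of $C_j$.
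\end{definition}

\begin{proposition}\label{prop: chain}
We have $\m_B=\mf d_0(B)\supset \mf d_1(B)\supset\cdots\supset\mf d_e(B)=0$. For $j<e$, every minimal set of generators of the ideal $\mf d_j(B)/\mf d_{j+1}(B)$ is a free sequence in $B/\mf d_{j+1}(B)$.
\end{proposition}
\begin{proof}
The first assertion is clear. For the second, take $D=C_j$ and $\mc L=\Der_{C_{j+1}}(C_j)$ in Section \ref{sec: Harper}. Then $\mf d=\mf d_j(B)$ by definition, and $\mf e=\mf d_{j+1}(B)$ by Lemma \ref{lem: stable ideals}. Now apply Theorem \ref{thm: relative Harper}.
\end{proof}

\begin{corollary}\label{cor: triangular}
Every flat subalgebra $B$ of $C$ is triangular and has a weak $p$-basis over $k$.
\end{corollary}
\begin{proof}
For each $j<e$, lift to $B$ a minimal set of generators of $\mf d_j(B)/\mf d_{j+1}(B)$. List all these elements as $y_1,\ldots,y_r$, starting with those for $j=e-1$ and ending with those for $j=0$. They generate $\m_B$, and hence they generate the $k$-algebra $B$. By Proposition \ref{prop: chain},
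$$y_i^p\in\langle y_1,\ldots,y_{i-1}\rangle\quad\text{for all } i,\qquad\text{and}\qquad \dim_kB=p^r.$$
So $B$ is a quotient of an algebra $T=k[Y_1,\ldots,Y_r]/\langle Y_i^p-P_i: 1\leq i\leq r\rangle$ with $P_i\in\langle Y_1,\ldots,Y_{i-1}\rangle$.

Put $T_i:=T/\langle Y_1,\ldots,Y_i\rangle$, so that $T_r=k$ and $T_0=T$. We have $Y_i^p=0$ in $T_{i-1}$. Therefore, if a set of monomials spans $T_i$, then its products with $1,Y_i,\ldots,Y_i^{p-1}$ span $T_{i-1}$. By descending induction, the $p^r$ reduced monomials span $T$. As $\dim_kB=p^r$, the map $T\to B$ is an isomorphism and the reduced monomials are a basis.
\end{proof}

We can now prove the first part of Theorem \ref{thmC}.

\begin{theorem}\label{thm: structure}
Let $A\subset C$ be an iterated Galois extension and $B$ a flat intermediate ring. Let $\p\subset A$ be a prime ideal and $k$ the perfect closure of its residue field. Then $B\otimes_Ak$ is triangular, and $B_\p$ has a weak $p$-basis over $A_\p$.
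\end{theorem}
\begin{proof}
The extension $k\subset C\otimes_Ak$ is iterated Galois, and $B\otimes_Ak$ is a flat subalgebra of $C\otimes_Ak$. Moreover, $B_\p$ is finite and free over $A_\p$ by Lemma \ref{lem: projective}. We conclude by Corollary \ref{cor: triangular} and Lemma \ref{lem: descent}.
\end{proof}

\subsection{Extensions of regular local rings}\label{subsec: regular}

\begin{proposition}\label{prop: regular fibre}
Let $B\subset C$ be a finite extension of regular local rings of finite exponent, and let $\kappa=B/\m_B$. Then $C$ is a free $B$-module, and $F:=C/\m_BC$ is a flat intermediate ring of an iterated Galois extension of $\kappa$.
\end{proposition}
\begin{proof}
Choose a power $q$ of $p$ with $C^q\subset B$. Inside an algebraic closure of the fraction field of $C$ we have $B\subset C\subset B^{1/q}$. These are integral extensions of regular local rings, so both are flat (\cite[Theorem 23.1]{Mat}). In particular $C$ is free over $B$, and $R:=B^{1/q}/\m_BB^{1/q}$ is a faithfully flat extension of $F$.

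Raising to the $q$-th power identifies $R$ with $B/\m_B^{[q]}$, and it identifies $\kappa\subset R$ with the subring of $q$-th powers. By Cohen's structure theorem,
$$R\cong L[X_1,\ldots,X_n]/\langle X_1^q,\ldots,X_n^q\rangle,$$
where $L$ is a field with $L^q=\kappa$. Since $F$ is finite over $\kappa$, it is contained in
$$R':=L'[X_1,\ldots,X_n]/\langle X_1^q,\ldots,X_n^q\rangle$$
for some subfield $L'\subset L$ finite over $\kappa$. The $F$-module $R'$ is a direct summand of $R$, so it is flat. Being finite, it is free. Finally, $\kappa\subset R'$ is iterated Galois: we reach $L'$ by field extensions of degree $p$, and then $R'$ through the subrings $L'[X_1^{p^i},\ldots,X_n^{p^i}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop: regular fibre}, Theorem \ref{thm: structure} applies to $\kappa\subset F$. So $C\otimes_Bk=F\otimes_\kappa k$ is triangular, and $F$ has a weak $p$-basis over $\kappa$. Since $C$ is free of rank $p^r$ over $B$, this weak $p$-basis has $r$ elements, and any lift of it is a weak $p$-basis of $C$ over $B$.
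\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $x\in X$. As $f$ is a finite homeomorphism and $Y$ is normal, the extension $\mc O_{Y,f(x)}\subset \mc O_{X,x}$ is finite of finite exponent. By Theorem \ref{thmA} it is generated by $r$ elements. Their differentials generate the stalk at $x$ of $\Omega_{X/Y}$, which is the cokernel of $f^*\Omega_Y\to\Omega_X$.
\end{proof}

\subsection{Examples}\label{subsec: examples}

Let $k$ be a perfect field. We first note that many triangular algebras do occur in Theorem \ref{thmA}.

\begin{example}\label{ex: not truncated}
Choose $P_i\in k[Y_1,\ldots,Y_{i-1}]$ without constant term. Then
$$k[[Y_1^p,Y_2^p-P_2,\ldots,Y_r^p-P_r]]\subset k[[Y_1,\ldots,Y_r]]$$
is a finite extension of regular local rings of finite exponent, whose closed fibre is the triangular algebra defined by the $P_i$. One such fibre is $k[x,y,z]/\langle x^p,y^p,z^p-xy\rangle$. It has dimension $p^3$, it needs three generators, and $z^p\neq 0$ in it. So it is not a truncated polynomial algebra.
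\end{example}

The fibres in Example \ref{ex: not truncated} are iterated Galois over $k$. The next example, which is modelled on Nagata's automorphism (\cite{Nagata}), shows that this fails in general.

\begin{example}\label{ex: Nagata}
Let $p$ be odd. In $C=k[[x,y,z]]$ put
$$w=xy+z^2,\qquad u=x^p-2wz^p-w^2y^p,\qquad v=z^p+wy^p.$$
Since $\langle u,v,y\rangle=\langle x^p,z^p,y\rangle$, the ring $B:=k[[u,v,y^{p^2}]]$ is regular and $C=B[x,y,z]$ is finite over it. The identities
$$w^p=uy^p+v^2,\qquad z^p=v-wy^p,\qquad x^p=u+2wz^p+w^2y^p$$
show in turn that $w$, $z$ and $x$ have a $p$-power in $B$. So $B\subset C$ has finite exponent.

Let $\partial$ be a $k$-derivation of the fibre $F=C/\langle u,v,y^{p^2}\rangle$. Applying it to the relation $v=0$ gives $y^p\partial(w)=0$. Since $u,v,y$ is a regular sequence in $C$, we obtain
$$y\,\partial(x)+x\,\partial(y)+2z\,\partial(z)=\partial(w)\in y^{p^2-p}F\subset \m_F^2.$$
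The classes of $x,y,z$ are a basis of $\m_F/\m_F^2$, so $\partial(\m_F)\subset \m_F$. Hence $F$ has no $p$-basis over any proper subalgebra, since the associated partial derivatives would not preserve $\m_F$. By Theorem \ref{thm: exponent one} below, $F$ then has no proper flat subalgebra containing $F^p$.

In particular, $F$ has no triangular presentation with $P_i\in k[Y_1,\ldots,Y_{i-1}]$ for all $i$, and $C$ is the only regular ring between $B[C^p]$ and $C$.
\end{example}

\section{Subextensions of exponent one}\label{sec: exponent one}

We turn to the extensions between two flat intermediate rings. In \S\ref{subsec: relations} we determine how the defining relations of an algebra change on dividing by a free sequence. This is used in \S\ref{subsec: Andre} to prove the second part of Theorem \ref{thmC}. A separate argument is needed because Theorem \ref{thm: structure} does not hold for the upper part of a tower.

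\begin{example}
Let $p\geq 5$ and $R=k[[t,x,y]]/\langle x^p-t^2,\,y^p-t^{p-2}\rangle$. The algebra $C=R/t^pR$ is iterated Galois over $k$, of dimension $p^3$. In $R$ the elements $x,y$ are non-zero-divisors and $(xy)^p=t^p$. Hence
$$\dim_kC/xyC=\dim_kR/xR+\dim_kR/yR=2p+(p-2)p=p^2.$$
By (\ref{eq: length}), $C$ is free of rank $p^2$ over $B=k[xy]$. But $C/xyC$ needs three generators, so $B\subset C$ has no weak $p$-basis.
\end{example}

\subsection{Free sequences and minimal relations}\label{subsec: relations}

Let $k$ be a perfect field, and let $P=k[[X_1,\ldots,X_N]]$, with maximal ideal $\n$.

\begin{lemma}\label{lem: relations}
Let $J$ be an $\n$-primary ideal, let $y_1,\ldots,y_m\in\n$ induce a free sequence in $P/J$, and put $J'=J+\langle y_1,\ldots,y_m\rangle$.
\begin{enumerate}
\item If $f\in J\cap \n J'$, then $f-y^p\in\n J$ for some $y\in J'$.
\item Suppose that $\mu(J')=N$. Then $\mu(J)=N$, and every $t\in J'$ with $t^p\in\n J$ lies in $\n J'+J$.
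\end{enumerate}
\end{lemma}
\begin{proof}
Over $k[Y_1,\ldots,Y_m]/\langle Y_1^p,\ldots,Y_m^p\rangle$, the linear relations among the $Y_i$ are generated by the Koszul relations and by $Y_i^{p-1}\cdot Y_i=0$. By flatness, the same holds for the $y_i$ over $P/J$. In particular, the $y_i$ generate $J'/J$ minimally.

(1): Since $\n J'=\n J+\n\langle y_1,\ldots,y_m\rangle$, we may assume that $f=\sum a_iy_i$. As $f\in J$, the vector $(a_i)$ is the sum of a combination of the relations just listed and a vector with entries in $J$. Hence $f\equiv\sum c_iy_i^p$ modulo $\n J$, for some $c_i\in P$. Since $y_i^p\in J$, we may take $c_i\in k$. Then $y=\sum c_i^{1/p}y_i$ is as required.

(2): By the above, there is an exact sequence of vector spaces
$$k^m\xrightarrow{\ \phi\ }J/\n J\longrightarrow J'/\n J'\longrightarrow k^m\longrightarrow 0,\qquad \phi(c_1,\ldots,c_m)=\sum c_iy_i^p.$$
So $\mu(J)=N-\dim_k\ker\phi$. Since $\mu(J)\geq N$, the map $\phi$ is injective and $\mu(J)=N$.

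Now write $t=\sum c_iy_i+s$, with $c_i\in k$ and $s\in\n J'+J$. We have $s^p\in\n J$, because $J'^{[p]}\subset J$. Thus $t^p\in\n J$ gives $\phi(c_1^p,\ldots,c_m^p)=0$, and so $t=s$.
\end{proof}

\subsection{Andr\'e's theorem in arbitrary exponent}\label{subsec: Andre}

\begin{proposition}\label{prop: exponent one}
Let $k$ be a perfect field, $k\subset C$ an iterated Galois extension, and $B\subset E$ flat subalgebras of $C$ with $E^p\subset B$. Then $E/\m_BE\cong k[X_1,\ldots,X_d]/\langle X_1^p,\ldots,X_d^p\rangle$ for some $d\geq 0$.
\end{proposition}
\begin{proof}
Fix a chain $C_0\supset\cdots\supset C_e$ as in \S\ref{subsec: chain}. We first show that the chains of ideals of $B$ and $E$ are interlaced. By definition, $\mf d_j(B)E\subset\mf d_j(E)$. For $j<e$, let $\mf b$ be the ideal of $B$ generated by the $p$-th powers of the elements of $\mf d_j(E)$. Then $\mf bC=(\mf d_j(E)C)^{[p]}$ is generated by $p$-th powers of elements of $C_j$, and these lie in $C_{j+1}$. Hence $\mf b\subset \mf d_{j+1}(B)$.

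Choose a surjection $P=k[[X_1,\ldots,X_N]]\to E$. Let $J_j$ be the preimage of $\mf d_j(E)$, and let $K_j$ be the preimage of $\mf d_j(B)E$. Then $J_0=\n$, $K_e=J_e$, $P/J_e=E$ and $P/K_0=E/\m_BE$. By the previous paragraph,
\begin{equation}\label{eq: interlace}
K_j\subset J_j\qquad\text{and}\qquad J_j^{[p]}\subset K_{j+1}.
\end{equation}
By Proposition \ref{prop: chain} for $E$, the ideal $J_j/J_{j+1}$ is generated by a free sequence of $P/J_{j+1}$. By the same proposition for $B$, and since $P/K_{j+1}$ is free over $B/\mf d_{j+1}(B)$, the ideal $K_j/K_{j+1}$ is generated by a free sequence of $P/K_{j+1}$. Starting from $\mu(J_0)=N$, Lemma \ref{lem: relations}(2) gives $\mu(J_j)=N$ for all $j$. In particular, $E$ is a complete intersection.

We claim that, for $0\leq j\leq e$,
\begin{equation}\label{eq: claim}
t\in J_j\ \text{ and }\ t^p\in\n K_j\quad\Longrightarrow\quad t\in\n J_j+K_j.
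\end{equation}
We argue by descending induction on $j$. The case $j=e$ is clear, since $J_e=K_e$. Let $j<e$ and let $t$ be as in (\ref{eq: claim}). By (\ref{eq: interlace}), $t^p\in K_{j+1}\cap\n K_j$. So Lemma \ref{lem: relations}(1), applied to $K_{j+1}\subset K_j$, provides $y\in K_j$ with
$$(t-y)^p\in\n K_{j+1}\subset \n J_{j+1}.$$
Since $t-y\in J_j$, Lemma \ref{lem: relations}(2), applied to $J_{j+1}\subset J_j$, allows us to write
$$t-y=s+t',\qquad s\in\n J_j,\quad t'\in J_{j+1}.$$
By (\ref{eq: interlace}) again, $s^p\in\n K_{j+1}$. Hence $t'^p\in\n K_{j+1}$, and the inductive hypothesis gives $t'\in\n J_{j+1}+K_{j+1}$. So $t=y+s+t'\in\n J_j+K_j$, and the claim is proved.

Let $d=\dim_k\n/(\n^2+K_0)$. After a change of variables, we may assume that $X_{d+1},\ldots,X_N\in K_0$, so that $X_1,\ldots,X_d$ induce a basis of $\n/(\n^2+K_0)$. The $N$ elements
$$X_1^p,\ \ldots,\ X_d^p,\ X_{d+1},\ \ldots,\ X_N$$
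lie in $K_0$. Let us check that they are linearly independent modulo $\n K_0$. As $\n K_0\subset \n^2$, a relation among them cannot involve $X_{d+1},\ldots,X_N$. As $k$ is perfect, it then takes the form $t^p\in\n K_0$, where $t$ is a linear form in $X_1,\ldots,X_d$. The case $j=0$ of (\ref{eq: claim}) gives $t\in\n^2+K_0$, and so $t=0$.

Finally, $P/K_0=E/\m_BE$ is a complete intersection by Theorem \ref{thm: Avramov}. Thus $\mu(K_0)=N$, and the $N$ elements above generate $K_0$.
\end{proof}

The following theorem completes the proof of Theorem \ref{thmC}.

\begin{theorem}\label{thm: exponent one}
Let $A\subset C$ be an iterated Galois extension, and let $B\subset E$ be flat intermediate rings with $E^p\subset B$. Then $B\subset E$ is Galois.
\end{theorem}
\begin{proof}
By Lemma \ref{lem: projective}, $E$ is finite and projective over $B$. The primes of $B$ correspond bijectively to those of $A$. Let $\p\subset A$ be a prime and let $k$ be the perfect closure of its residue field. Then $B_\p$ is local, and $k$ is also the perfect closure of its residue field. Proposition \ref{prop: exponent one}, applied to $B\otimes_Ak\subset E\otimes_Ak\subset C\otimes_Ak$, shows that $E\otimes_Bk$ has a $p$-basis over $k$. By Lemma \ref{lem: descent}, $E_\p$ has a weak $p$-basis over $B_\p$. It is a $p$-basis because $E^p\subset B$.
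\end{proof}

One consequence is that the conclusion of Kunz's conjecture also holds for many singular rings, such as the coverings $R[Z]/\langle Z^{p^e}-g\rangle$ of a regular ring $R$.

\begin{corollary}
Let $R$ be a regular ring that is finite over $R^p$, and let $R\subset C$ be an iterated Galois extension. If $C^p\subset B\subset C$ and $C$ is projective over $B$, then $B\subset C$ is Galois.
\end{corollary}
\begin{proof}
The extension $R^p\subset R$ is Galois, for instance by Theorem \ref{thmA}. So $R^p\subset C$ is iterated Galois, and we apply Theorem \ref{thm: exponent one} with $E=C$.
\end{proof}

\section{Purely inseparable towers and their Galois correspondence}\label{sec: towers}

In \S\ref{subsec: towers} we characterize purely inseparable towers by flatness conditions. In \S\ref{subsec: correspondence} we express these conditions inside $\End_A(C)$.

\subsection{A characterization of purely inseparable towers}\label{subsec: towers}

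\begin{theorem}\label{thm: F}
Let $A\subset C$ be an iterated Galois extension and let $B\subset E$ be flat intermediate rings. Then $B\subset E$ is purely inseparable if and only if it is an $\mc F$-extension.
\end{theorem}
\begin{proof}
The condition is necessary by Theorem \ref{thm: Pauer}. Conversely, suppose that $E$ is projective over $E_j:=B[E^{p^j}]$ for all $j$. Then $C$ is projective over $E_j$, so every $E_j$ is a flat intermediate ring of $A\subset C$. Since $E_j^p\subset E_{j+1}$, Theorem \ref{thm: exponent one} shows that $E_{j+1}\subset E_j$ is Galois. Hence $B\subset E$ is purely inseparable, again by Theorem \ref{thm: Pauer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
In both cases $A\subset C$ is iterated Galois, by Theorem \ref{thm: Pauer}, and $A$, $B$ and $C$ are flat intermediate rings. So Theorem \ref{thm: F} applies to each of the three extensions of the tower.
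\end{proof}

We now give a purely inseparable tower in which $A\subset B[C^p]$ is not an $\mc F$-extension. It answers in the negative the two questions that follow Theorems 3 and 5 in \cite{dBS}.

\begin{example}\label{ex: tower}
Let $A=k[a]$ be a polynomial ring over a field, and put
$$C=A[x,y,z]/\langle x^{p^3},y^{p^2},z^p\rangle,\qquad u=x^p+ay+z,\qquad v=y^p,\qquad B=A[u,v].$$
Using $u$ in place of $z$ as a generator, we find
$$C\cong B'[X,Y]/\langle X^{p^2}-U^p+a^pV,\ Y^p-V\rangle,\qquad\text{where }\ B'=A[U,V]/\langle U^{p^2},V^p\rangle,$$
and $U,V$ correspond to $u,v$. So $B\cong B'$, and $B\subset C$ becomes a truncated polynomial algebra after the faithfully flat base change $B\to C$. Hence $A\subset B\subset C$ is a purely inseparable tower.

Let $E=B[C^p]=A[u,v,x^p]$. Then $A[E^p]=A[x^{p^2},a^pv]$. This ring contains $a^pv$, but reduction modulo $a$ shows that it does not contain $v$. So $E/A[E^p]$ has $A$-torsion, whereas $E$ has none. Therefore $A[E^p]$ is not a direct summand of $E$. By Lemma \ref{lem: projective}(1), $E$ is not projective over $A[E^p]$.
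\end{example}

\subsection{The Galois correspondence}\label{subsec: correspondence}

Let $A\subset C$ be purely inseparable. We view $\mc P:=C\otimes_AC$ as a $C$-module through the left factor, so that $\End_A(C)$ is its dual. For an intermediate ring $E$, let $I_E$ be the kernel of $\mc P\to C\otimes_EC$. It is generated as an ideal by the elements $x\otimes 1-1\otimes x$, where $x$ runs through any set of generators of the $A$-algebra $E$.

\begin{lemma}\label{lem: flatness test}
Let $E$ be an intermediate ring that is finite over $A$. Then $C$ is projective over $E$ if and only if $\mc P/I_E$ is a projective $C$-module.
\end{lemma}
\begin{proof}
The direct implication follows by base change. For the converse, by Lemma \ref{lem: projective}(3) it suffices to prove flatness, so we may assume that $A$, $E$ and $C$ are local. Each Fitting ideal of the $E$-module $C$ generates in $C$ a Fitting ideal of the free module $C\otimes_EC$, which is $0$ or $C$. As $E\to C$ is local and injective, the original ideal is $0$ or $E$. We conclude by Lemma \ref{lem: local}(1).
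\end{proof}

\begin{lemma}\label{lem: dictionary}
Let $B$ be a flat intermediate ring, $H=\End_B(C)$, and $e\geq 0$.
\begin{enumerate}
\item $C$ is projective over $B[C^{p^e}]$ if and only if $H+\mc D_e$ is a $C$-direct summand of $\End_A(C)$.
\item $B$ is projective over $A[B^{p^e}]$ if and only if $[B^{p^e},\End_A(C)]$ is a $C$-direct summand of $\End_A(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Put $I=I_B$ and $I'=I_{A[C^{p^e}]}$. These are $C$-direct summands of $\mc P$, and their annihilators in the dual module $\End_A(C)$ are $H$ and $\mc D_e$. The natural map $\rho\colon I\to \mc P/I'$ has cokernel $\mc P/I_{B[C^{p^e}]}$. Its transpose is the natural map $\mc D_e\to\End_A(C)/H$, whose cokernel is $\End_A(C)/(H+\mc D_e)$.

A map $\rho$ between finite projective modules has projective cokernel if and only if $\rho\sigma\rho=\rho$ for some map $\sigma$ in the opposite direction. This condition is invariant under transposition. So (1) follows from Lemma \ref{lem: flatness test}.

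(2): Put $E=A[B^{p^e}]$. By Lemma \ref{lem: projective}(2) and transitivity, $B$ is projective over $E$ if and only if $C$ is. Let $c\otimes c'\in\mc P$ act on $\End_A(C)$ by $\varphi\mapsto c\circ\varphi\circ c'$. Then
$$[B^{p^e},\End_A(C)]=I_E\cdot\End_A(C).$$
The $C$-modules $\End_A(C)/I_E\End_A(C)$ and $\mc P/I_E$ are finitely presented. By Lemma \ref{lem: flatness test}, it is enough to show that they are isomorphic when $A$ is local.

In that case the closed fibre of $A\subset C$ is a complete intersection, hence Gorenstein. By Nakayama's lemma the $C$-module $\Hom_A(C,A)$ is cyclic, and it is free because it has the same $A$-rank as $C$. So $\End_A(C)=C\otimes_A\Hom_A(C,A)$ is a free $\mc P$-module of rank one, which gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By \cite[Theorem 2]{dBS}, the map $B\mapsto H=\End_B(C)$ is a bijection from the flat intermediate rings onto the rings $C\subset H\subset\End_A(C)$ that are $C$-direct summands. Its inverse sends $H$ to the set of elements of $C$ that commute with $H$. This set is $Z(H)$, because an endomorphism that commutes with $C$ belongs to $C$.

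Since $\mc D_0=C$, the condition of the theorem for $e=0$ says that $H$ is a direct summand. By Lemma \ref{lem: dictionary}(1), the conditions for $e\geq 1$ then say that $B\subset C$ is an $\mc F$-extension. By Lemma \ref{lem: dictionary}(2), the conditions on the commutators say that $A\subset B$ is an $\mc F$-extension. Both assertions now follow from Theorem \ref{thmD}(1).
\end{proof}

\end{document}
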